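\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\BGm}[1]{\mathrm{B}\mathbb{G}_{m,#1}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Bun}{\underline{\mathcal{B}\mathrm{un}}^{[\mu]}_G}
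\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{Graded Hensel lifting and $G$-bundles on frame stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Viehmann and Wedhorn
that presents moduli of $G$-bundles on Rees stacks and frame stacks
as quotients by the display group. The lifting theory for henselian
pairs of algebraic stacks is replaced by two short computations with
polynomials. We also show that the general theorem requires a
stackification, and that its specializations to shtukas and displays
do not.
\end{abstract}

\maketitle

\section*{Introduction}

After a choice of basis, a local shtuka or a display is an invertible
matrix, and a change of basis acts on this matrix by a twisted
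conjugation. Viehmann and Wedhorn \cite{VW} define both kinds of
objects, and their truncations, without bases, as $G$-bundles on a
frame stack. Their main classification theorem recovers the
description by matrices. Its substance is that bases exist: an
isomorphism between $\Gm$-equivariant $G$-bundles that is given on
the fixed point locus has to be extended to the whole Rees stack.

In \cite{VW} this extension is taken from Wedhorn's lifting theorem
\cite{Wed}. That theorem rests in turn on the results of Alper, Hall,
and Rydh on henselian pairs of stacks with good moduli spaces
\cite[\S3, \S7]{AHR}. Here we obtain the extension from the ordinary
Hensel lemma for $m$ equations in $m$ unknowns. There are two steps.

\subsubsection*{Passing to a square system}

An equivariant isomorphism is a homogeneous solution of a smooth
system of homogeneous equations over a graded ring $B$. Smoothness
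provides polynomials $g_1,\dots,g_n$ that split the conormal
sequence, and we show that it is enough to solve the $n$ equations
\[
x_i+g_i-\sum_j x_j\,\partial g_i/\partial x_j=0 .
\]
Their linear part is the identity.

\subsubsection*{Passing to degree zero}

We write each unknown as a $B_0$-linear combination of monomials in
the coefficients of these equations. Finitely many monomials suffice.
The result is a square system over $B_0$ that is triangular modulo
the henselian ideal, so Hensel's lemma solves it.

\medskip

No moduli spaces of stacks, \'etale slices, noetherian approximation,
or embeddings of $G$ into $\GL_n$ occur in the argument.

\subsection*{General results}

Let $O$ be a ring, $\kappa$ an $O$-algebra, $G$ a smooth affine group
scheme over $O$, and $\mu$ a cocharacter of $G$. Suppose that each
$\kappa$-algebra $R$ is functorially given a frame
$(A_R,(\Fil^j_{A_R}),\sigma_R)$ over $O$ with
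$A_R/t\Fil^1_{A_R}=R$. Write $\Bun(A)$ and $\Bun(\F(A))$ for the
prestacks of $G$-bundles of type $[\mu]$ on the Rees stacks and on
the frame stacks. Let $E=E_A(G,\mu)$ be the display group. It acts on
$L^AG\colon R\mapsto G(A_R)$ by
$e\cdot g=\tau(e)g\sigma(e)^{-1}$. Section~\ref{Sec:Class} recalls
all these notions. The hypotheses of \cite[\S4.3]{VW} are:
\begin{enumerate}
\item[(a)] the functors $R\mapsto\Fil^j_{A_R}$ are affine schemes;
\item[(b)] the pairs $(A_R,t\Fil^1_{A_R})$ are henselian;
\item[(c)] the map $\B L^AG\to L^A\B G$ is an equivalence.
\end{enumerate}

\begin{introthm}[Theorems \ref{Rees} and \ref{Frame},
Proposition \ref{Rep}]\label{A}
Assume \textup{(b)}. For the \'etale and for the fppf topology there
are equivalences of stacks
\[
\Bun(A)^{\#}\cong\B E,\qquad
\Bun(\F(A))^{\#}\cong[E\backslash L^AG],
\]
where $\#$ denotes stackification. If \textup{(a)} holds as well,
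then $E$ and $L^AG$ are affine group schemes, the equivalences also
hold for the fpqc topology, and both prestacks embed fully faithfully
into their stackifications.
\end{introthm}

This is the classification theorem of \cite[\S3.4, \S4.3]{VW}. We do
not need (c), nor that $O$ is a Dedekind domain with quotient
$\kappa$. As in \cite[\S3.4]{VW}, the first equivalence is proved for
general graded rings and not only for Rees algebras.

The lifting statement behind Theorem~\ref{A},
Proposition~\ref{Hensel}, is known from \cite{AHR}; our contribution
is its proof. For ungraded rings it goes back to Gruson \cite{Gru}
and Elkik \cite{Elk}. Our square system is a version in coordinates
of Elkik's use of the normal bundle, and equivariant \'etale
neighbourhoods are also constructed by Hoyois \cite[\S2]{Hoy}. The
finiteness in the second step is the classical argument of Gordan and
Dickson for semi-invariants of a torus. For $\GL_n$, isomorphisms
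lift by a graded Nakayama lemma, as in Lau's paper \cite[\S3.1]{Lau},
where the display group for general $\mu$ is introduced. For complete
filtered rings, Gardner and Madapusi \cite{GM} study bundles on Rees
stacks by deformation theory.

\subsection*{Descent for shtukas and displays}

In \cite[\S3.4]{VW} the left-hand side of the first equivalence is
defined as a stackification, as it is here. The introduction and
\S4.3 of \cite{VW} omit the stackification, and it is asserted that
(a)--(c) make it superfluous. That assertion is false in general:
Example~\ref{Counter} satisfies (a)--(c), and neither of its two
prestacks is an fppf stack. The two main applications are not
affected.

\begin{introthm}[Proposition \ref{Descent}, Examples \ref{Sht} and
\ref{Witt}]\label{B}
Theorem~\ref{A} holds for the fpqc topology without stackification
for the frames $R[[z]]$ and $R[[z]]/(z^N)$, for the Witt frame if $p$
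is nilpotent in $\kappa$, and for the truncated Witt frames if
$p\kappa=0$.
\end{introthm}

Descent in these cases is also shown in \cite[\S6.1, \S7.2]{VW},
using algebraicity of mapping stacks and results of Lau \cite{Lau}
and Daniels \cite{Dan}. We derive it from one general criterion. The
proof of Theorem~\ref{A} is complete at the end of
Section~\ref{Sec:Class} and does not depend on this.

\subsection*{Notation}

Rings are commutative, gradings are $\ZZ$-gradings, and graded maps
have degree $0$. For a graded ring $B$ we set
$\X(B)=[\Gm\backslash\Spec B]$. A $G$-bundle on $\X(B)$ is thus a
$\Gm$-equivariant $G$-torsor on $\Spec B$. A prestack is a functor
from $\kappa$-algebras to groupoids.

If $(A,J)$ is a henselian pair, then $1+J\subseteq A^\times$.
Moreover, a common zero over $A/J$ of $m$ polynomials in
$A[z_1,\dots,z_m]$ lifts to $A$ if the Jacobian determinant is
invertible at that zero \cite[Tag 09XI]{Stacks}. We call this
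\emph{Hensel's lemma}. We also use \emph{Dickson's lemma} \cite{Dic}:
a subset of $\NN^r$ has only finitely many minimal elements for the
componentwise order.

\section{Henselian graded rings}\label{Sec:Hensel}

In this section $B$ is a graded ring and $I\subseteq B$ is a graded
ideal such that $(B_0,I_0)$ is a henselian pair.

\subsection{Homogeneous square systems}

Let $B[x]=B[x_1,\dots,x_n]$ be graded by $\deg x_i=d_i\in\ZZ$, and
let $(x)$ be the ideal generated by the variables.

\begin{lemma}\label{Square}
Let $a_i\in I_{d_i}$, and let $Q_i\in(x)^2$ be homogeneous of degree
$d_i$. Then there are $\xi_i\in I_{d_i}$ with $\xi_i=a_i+Q_i(\xi)$
for $i=1,\dots,n$.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_r$ be the list consisting of $a_1,\dots,a_n$
followed by the nonzero coefficients of the $Q_i$. Each $b_k$ is
homogeneous of some degree $e_k$, where $e_i=d_i$ for $i\le n$. For
$\nu\in\NN^r$ put $b^\nu=\prod b_k^{\nu_k}$ and
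$w(\nu)=\nu_1+\dots+\nu_n$. Then $b^\nu\in I$ if $w(\nu)\ge1$. Let
\[
S_i=\Bigl\{\nu\in\NN^r : \sum_k\nu_ke_k=d_i,\ w(\nu)\ge1\Bigr\},
\]
and let $M_i$ be the finite set of minimal elements of $S_i$. For
$\nu\in S_i$ choose $\bar\nu\in M_i$ with $\bar\nu\le\nu$. Then
\begin{equation}\label{EqCofactor}
b^{\nu-\bar\nu}\in B_0,\qquad\text{and}\qquad
b^{\nu-\bar\nu}\in I_0\ \text{ unless } w(\nu)=w(\bar\nu).
\end{equation}

Introduce variables $z_{i\lambda}$ for $\lambda\in M_i$, and put
$y_i=\sum_{\lambda\in M_i}z_{i\lambda}b^\lambda$. Multiplying out
gives a finite sum
\[
a_i+Q_i(y)=\sum_{\nu\in S_i}p_{i\nu}(z)\,b^\nu,
\qquad p_{i\nu}\in\ZZ[z].
\]
Every term of $Q_i(y)$ contains at least two factors $y_j$, each of
which contributes at least $1$ to $w$. Hence $p_{i\nu}$ involves only
variables $z_{j\lambda'}$ with $w(\lambda')<w(\nu)$. Consider the
square system over $B_0$
\begin{equation}\label{EqZero}
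z_{i\lambda}=\sum_{\nu\in S_i,\ \bar\nu=\lambda}
b^{\nu-\lambda}\,p_{i\nu}(z)
\qquad(1\le i\le n,\ \lambda\in M_i).
\end{equation}
By \eqref{EqCofactor}, its right-hand side modulo $I_0$ involves only
variables $z_{j\lambda'}$ with $w(\lambda')<w(\lambda)$. So modulo
$I_0$ the system can be solved by recursion on $w(\lambda)$, and its
Jacobian matrix is triangular with diagonal entries $1$. Hensel's
lemma gives a solution $z$ over $B_0$. Multiplying \eqref{EqZero} by
$b^\lambda$ and summing over $\lambda$ shows that
$\xi_i=y_i(z)\in I_{d_i}$ is as required.
\end{proof}

\subsection{Sections of smooth graded algebras}

\begin{proposition}\label{Hensel}
Let $C$ be a graded $B$-algebra that is smooth over $B$. Every graded
$B$-algebra map $s\colon C\to B/I$ lifts to a graded $B$-algebra map
$C\to B$.
\end{proposition}

\begin{proof}
Choose finitely many homogeneous generators to write $C=B[x]/K$, with
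$\deg x_i=d_i$ and $K$ a finitely generated graded ideal. After
subtracting elements of $B_{d_i}$ from the generators we have
$s(x_i)=0$. Then $f(0)\in I$ for all $f\in K$. We need a common zero
$\xi$ of $K$ with $\xi_i\in I_{d_i}$.

Write $\partial_i=\partial/\partial x_i$. As $C$ is smooth, the map
$K/K^2\to C^n$, $f\mapsto(\partial_if)_i$, has a $C$-linear left
inverse. In other words, there are $g_1,\dots,g_n\in K$ such that
\begin{equation}\label{EqSplit}
f\equiv\sum_i(\partial_if)\,g_i \pmod{K^2}
\qquad\text{for all } f\in K.
\end{equation}
Taking homogeneous components for homogeneous $f$, we see that this
remains true if $g_i$ is replaced by its component of degree $d_i$.
We make this replacement. Differentiating \eqref{EqSplit} gives
\begin{equation}\label{EqDiff}
\partial_jf\equiv\sum_i(\partial_if)(\partial_jg_i)\pmod K .
\end{equation}
Now put
\[
F_i=x_i+g_i-\sum_jx_j\,\partial_jg_i .
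\]
This polynomial is homogeneous of degree $d_i$. Its constant term is
$g_i(0)\in I$ and its linear term is $x_i$. By Lemma~\ref{Square} the
$F_i$ have a common zero $\xi$ with $\xi_i\in I_{d_i}$.

The set $\mathfrak a=\{f(\xi):f\in K\}$ is a finitely generated
graded ideal of $B$ contained in $I$. It remains to show that
$\mathfrak a=0$. For $f\in K$, \eqref{EqSplit} and \eqref{EqDiff}
give
\begin{align*}
\sum_i(\partial_if)F_i
&=\sum_i(\partial_if)g_i
 +\sum_jx_j\Bigl(\partial_jf-\sum_i(\partial_if)(\partial_jg_i)\Bigr)\\
&\equiv f \pmod{K^2+(x)K}.
\end{align*}
Evaluating at $\xi$ yields
$\mathfrak a\subseteq\mathfrak a^2+I\mathfrak a=I\mathfrak a$. By
Nakayama's lemma, $(1+c)\mathfrak a=0$ for some $c\in I$. The
annihilator of $\mathfrak a$ is graded, so it contains the degree
zero component $1+c_0\in1+I_0$. This element is a unit.
\end{proof}

\subsection{Lifting isomorphisms of $G$-bundles}

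Let $G$ be a smooth affine group scheme over $B_0$, and let $P,P'$ be
$G$-bundles on $\X(B)$. The scheme of isomorphisms between the
underlying torsors on $\Spec B$ is locally isomorphic to $G$, hence
smooth and affine, and it carries a compatible $\Gm$-action. It is
therefore the spectrum of a smooth graded $B$-algebra $C$.
Equivariant isomorphisms are its equivariant sections. So for every
graded $B$-algebra $B'$ we have
\begin{equation}\label{EqIsom}
\Isom_{\X(B')}(P,P')
=\{\text{graded $B$-algebra maps } C\to B'\}.
\end{equation}
Proposition~\ref{Hensel} now gives the following.

\begin{corollary}\label{Lift}
Every isomorphism between the restrictions of $P$ and $P'$ to
$\X(B/I)$ extends to an isomorphism over $\X(B)$. \qed
\end{corollary}

\section{Display groups and frame stacks}\label{Sec:Class}

Let $O$ be a ring, $\kappa$ an $O$-algebra, and $G$ a smooth affine
group scheme over $O$. Let $R\mapsto B_R$ be a functor from
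$\kappa$-algebras to graded $O$-algebras. Put $A_R=(B_R)_0$ and
$\X_R=\X(B_R)$. Let $I_R\subseteq B_R$ be the ideal generated by the
homogeneous elements of nonzero degree. We are given functorial
isomorphisms $B_R/I_R\cong R$ of $O$-algebras, so that the fixed
point locus of $\X_R$ is $\BGm R$. In this generality, hypotheses (a)
and (b) read:
\begin{enumerate}
\item[(a)] the functors $R\mapsto(B_R)_j$ are affine schemes;
\item[(b)] the pairs $(A_R,(I_R)_0)$ are henselian.
\end{enumerate}
From now on we assume (b).

\subsection{Bundles of type $[\mu]$}

Let $\mu$ be a cocharacter of $G$ defined over $O$, or just over
$A_\kappa$. The \emph{standard bundle} $\E_R$ on $\X_R$ is the
trivial $G$-torsor on $\Spec B_R$, with $\Gm$ acting through $\mu$.
For a $G$-bundle $P$ on $\X_R$ let $\bar P$ be its restriction to
$\BGm R$.

\begin{definition}
The bundle $P$ is \emph{of type $[\mu]$} if $\bar P$ and $\bar\E_R$
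become isomorphic after a faithfully flat \'etale extension of $R$.
These bundles form the prestack $\Bun(A)$. The \emph{display group}
is the functor $E\colon R\mapsto\Aut(\E_R)$.
\end{definition}

Thus $E(R)$ is the group of equivariant maps $\Spec B_R\to G$, where
$\Gm$ acts on $G$ by conjugation with $\mu$. This is the group
$E_A(G,\mu)(R)$ of \cite[\S3.3]{VW}.

We call a map of prestacks a \emph{local equivalence} if it is fully
faithful on $R$-valued points for all $R$, and every object of the
target lies \'etale locally in the essential image. Such a map
becomes an equivalence after stackification for the \'etale topology
or any finer one.

\begin{theorem}\label{Rees}
The functors $[E(R)\backslash *]\to\Bun(A)(R)$, $*\mapsto\E_R$, form
a local equivalence. Hence $\Bun(A)^\#\cong\B E$.
\end{theorem}

\begin{proof}
They are fully faithful by the definition of $E$. If $P$ is of type
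$[\mu]$, choose a faithfully flat \'etale map $R\to R'$ with
$\bar P_{R'}\cong\bar\E_{R'}$. Then $P_{R'}\cong\E_{R'}$ by
Corollary~\ref{Lift}, applied to $(B_{R'},I_{R'})$.
\end{proof}

\subsection{Bundles on frame stacks}

A \emph{filtered ring} is given by its Rees algebra. This is a graded
ring $B$ with an element $t\in B_{-1}$ such that $B_{\le0}$ is the
polynomial ring $B_0[t]$. One writes $A=B_0$ and $\Fil^j=B_j$, and
calls $\X(B)$ the \emph{Rees stack}. The locus where $t$ is
invertible gives a map $\tau\colon\Spec A\to\X(B)$. A \emph{frame}
has in addition a map $\sigma\colon\Spec A\to\X(B)$ that avoids the
vanishing locus of $B_{>0}$. The \emph{frame stack} $\F(A)$ is the
coequalizer of $\sigma$ and $\tau$.

Suppose now that the $B_R$ are frames over $O$, functorially in $R$.
Then $(I_R)_0=t\Fil^1_{A_R}$, so (a) and (b) are the hypotheses of
the introduction. By its definition in \cite[\S4.3]{VW},
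$\Bun(\F(A))(R)$ is the groupoid of pairs
\[
(P,\Phi),\qquad P\in\Bun(A)(R),\quad
\Phi\colon\sigma^*P\xrightarrow{\ \sim\ }\tau^*P .
\]
As in loc.~cit., $\sigma$ and $\tau$ are regarded as maps over
$\BGm O$, where $\Spec A_R$ carries the trivial line bundle. This
trivializes $\sigma^*\E_R$ and $\tau^*\E_R$. Pulling back
automorphisms then defines the homomorphisms
$\sigma,\tau\colon E\to L^AG$.

\begin{theorem}\label{Frame}
The functors $[E(R)\backslash G(A_R)]\to\Bun(\F(A))(R)$,
$g\mapsto(\E_R,g)$, form a local equivalence. Hence
$\Bun(\F(A))^\#\cong[E\backslash L^AG]$.
\end{theorem}

\begin{proof}
An isomorphism $\sigma^*\E_R\to\tau^*\E_R$ is an element
$g\in G(A_R)$. A morphism $(\E_R,g)\to(\E_R,g')$ is an element
$e\in E(R)$ with $\tau(e)g=g'\sigma(e)$. So the action groupoid is
the full subgroupoid of the pairs with $P=\E_R$. By
Theorem~\ref{Rees}, every pair is \'etale locally isomorphic to one
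of these.
\end{proof}

\subsection{Representability}

The last part of Theorem~\ref{A} follows by the argument of
\cite[\S5]{Lau} and \cite[\S3.3]{VW}, which we recall.

\begin{proposition}\label{Rep}
Assume \textup{(a)}. For two $G$-bundles on $\X_R$, on $\Spec A_R$,
or on $\F(A_R)$, the functor of isomorphisms between them is an
affine $R$-scheme.
\end{proposition}

\begin{proof}
In \eqref{EqIsom}, present $C$ by generators of degrees $d_i$ and
relations of degrees $m_k$. The functor is then the fiber over $0$ of
a map $\prod_i(B_{R'})_{d_i}\to\prod_k(B_{R'})_{m_k}$ that is natural
in the $R$-algebra $R'$. By (a) this is a morphism of affine
$R$-schemes. For $\Spec A_R$ take all degrees to be zero. For
$\F(A_R)$ the functor is the equalizer of two maps from a scheme of
the first kind to one of the second kind.
\end{proof}

In particular $E$ and $L^AG$ are affine group schemes. So the fpqc
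stacks $\B E$ and $[E\backslash L^AG]$ exist, as stacks of torsors,
and Theorems~\ref{Rees} and~\ref{Frame} identify them with the fpqc
stackifications of our two prestacks. Since the isomorphism functors
are sheaves, the prestacks embed fully faithfully. This completes the
proof of Theorem~\ref{A}.

\begin{remark}\label{Variants}
(1) The proofs apply to any $G$-bundle on $\X_\kappa$ in place of
$\E_\kappa$. This covers classes $[\mu]$ without a representative
over $A_\kappa$. If $\sigma^*\E_\kappa$ and $\tau^*\E_\kappa$ are not
trivialized, one replaces $L^AG$ by
$R\mapsto\Isom(\sigma^*\E_R,\tau^*\E_R)$.

(2) For two $G$-bundles on $\BGm S$, where $S$ is any $O$-algebra,
the functor of isomorphisms is a smooth affine $S$-scheme. Indeed, by
\eqref{EqIsom} it is represented by the quotient of $C$ by its
finitely many generators of nonzero degree. It is formally smooth by
Corollary~\ref{Lift}, applied to square zero ideals in trivially
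graded rings. Since smooth surjections have sections \'etale locally,
being of type $[\mu]$ is an fpqc local condition. So it makes no
difference whether the type is imposed before stackification or, as
in \cite[\S3.4]{VW}, after it.
\end{remark}

\section{Descent}\label{Sec:Descent}

\subsection{A frame without descent}

\begin{example}\label{Counter}
Let $O=\FF_p[[z]]$ and $\kappa=\FF_p$. With $\deg t=-1$ and
$\deg u=\deg\varepsilon=1$, put
\[
B_R=R[t,u]/(tu)\oplus\alpha_p(R)\,\varepsilon,\qquad
t\varepsilon=u\varepsilon=\varepsilon^2=0,
\]
where $\alpha_p(R)=\{a\in R:a^p=0\}$. Define $\sigma$ by the graded
map $B_R\to R[u^{\pm1}]$ that is the Frobenius on $R$, fixes $u$, and
kills $t$ and the second summand. This is a frame with $A_R=R$ and
$t\Fil^1=0$, so (a), (b), and (c) hold.

Take $G=\GL_2$ and $\mu=(1,0)$. Then $E(R)$ consists of the matrices
with diagonal entries in $R^\times$, one off-diagonal entry in
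$(B_R)_1$, and the other in $(B_R)_{-1}$. Hence
$E=\alpha_p\rtimes E'$, where $E'$ is the display group of
$R[t,u]/(tu)$.

Let $k$ be an imperfect field of characteristic $p$. As
$H^1_{\mathrm{fppf}}(k,\alpha_p)=k/k^p$, there is a nontrivial
$\alpha_p$-torsor over $k$. The induced $E$-torsor $T$ is nontrivial,
because $E(k)\to E'(k)$ is surjective. On the other hand, a graded
$k$-vector space is determined by the dimensions of its pieces. So by
Corollary~\ref{Lift} every object of $\Bun(A)(k)$ is isomorphic to
$\E_k$. Thus $\Bun(A)(k)$ is not equivalent to $\B E(k)$.

Both $\sigma$ and $\tau$ kill $\alpha_p$, so $\alpha_p$ fixes
$1\in L^AG$. Therefore $T$ underlies a $k$-point of
$[E\backslash L^AG]$, and this point does not come from
$\Bun(\F(A))(k)$. By Theorem~\ref{A}, neither prestack is an fppf
stack.
\end{example}

\subsection{A criterion for descent}

Consider the following hypothesis.
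\begin{enumerate}
\item[(d)] There are functorial graded ideals
$I_R=I_R^{(1)}\supseteq I_R^{(2)}\supseteq\cdots$ with
$I_RI_R^{(n)}\subseteq I_R^{(n+1)}$, for which every $(B_R)_j$ is
complete and separated. Moreover, the presheaves
$\gr^n_j\colon R\mapsto(I^{(n)}_R/I^{(n+1)}_R)_j$ satisfy
$\check H^1(R'/R,\gr^n_j)=0$ for all faithfully flat $R\to R'$.
\end{enumerate}

\begin{proposition}\label{Descent}
Under \textup{(a)}, \textup{(b)}, and \textup{(d)}, the prestacks
$\Bun(A)$ and $\Bun(\F(A))$ are fpqc stacks.
\end{proposition}

We argue by successive approximation, in the spirit of Zink's Witt
vector descent \cite{Zin}. We use one further result on ungraded
rings: if $(A,J)$ is a henselian pair and $L$ is a smooth affine
group scheme over $A$, then every $L$-torsor over $A/J$ lifts to $A$
\cite[Theorem 2.1.6]{BC}.

\begin{proof}
Morphisms descend by Proposition~\ref{Rep}, and so do the
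isomorphisms $\Phi$. By (a), the functor $R\mapsto B_R$ preserves
finite products. It therefore suffices to show that a descent datum
on $P'\in\Bun(A)(R')$, relative to a faithfully flat map $R\to R'$,
is effective.

By descent for affine schemes, $\bar P'$ descends to $\BGm R$. The
descended bundle is the twist of $\bar\E_R$ by a torsor under the
centralizer $L$ of $\mu$, which is smooth and affine by
Remark~\ref{Variants}(2). Lift this torsor to $A_R$ and let $P$ be
the corresponding twist of $\E_R$. By Corollary~\ref{Lift}, the
identification $\bar P_{R'}\cong\bar P'$ extends to $P_{R'}\cong P'$.

For an $R$-algebra $S$ let $K_n(S)$ be the group of automorphisms of
$P_S$ that are trivial modulo $I_S^{(n)}$. The descent datum is now a
\v{C}ech cocycle $c\in K_1(R'\otimes_RR')$, and we have to show that
it is a coboundary. Let $\omega$ be the conormal module of the unit
section of the automorphism group scheme of the torsor underlying
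$\bar P$. It is a finite projective graded $R$-module. Automorphisms
modulo $I_S^{(n+1)}$ lift by Corollary~\ref{Lift}, since subideals of
henselian ideals are henselian \cite[Tag 0DYD]{Stacks}. Those that
are trivial modulo $I_S^{(n)}$ correspond, by \eqref{EqIsom}, to
derivations of degree $0$. Hence
\[
K_n(S)/K_{n+1}(S)\cong\bigoplus_j\Hom_R(\omega_j,\gr^n_j(S)).
\]
This presheaf is a direct summand of a finite sum of presheaves
$\gr^n_j$, so its $\check H^1$ vanishes. Inductively we find
$k_n\in K_n(R')$ such that modifying $c$ by $k_n\cdots k_1$ gives a
cocycle with values in $K_{n+1}$. These products converge by
completeness and \eqref{EqIsom}. By separatedness, their limit
trivializes $c$.
\end{proof}

\subsection{Shtukas and displays}

In both examples below, the graded pieces of $B_R$ are products of
affine lines, which gives (a). Hypothesis (b) follows from the
completeness in (d). So Theorem~\ref{B} follows once (d) is checked.

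\begin{example}\label{Sht}
Let $A_R$ be $R[[z]]$ or $R[[z]]/(z^N)$, and let
$B_R=A_R[t,u]/(tu-z)$. Take $I^{(n)}_R=(t,u)^n$. In each degree this
defines the $z$-adic topology. Moreover $\gr^n_j(R)$ is either zero
or free over $R$ on one monomial in $t$ and $u$. So (d) follows from
faithfully flat descent.
\end{example}

\begin{example}\label{Witt}
Let $p$ be nilpotent in $\kappa$ and let $B_R$ be the Rees algebra of
the Witt frame \cite[\S2.1]{Lau}, \cite[\S7.1]{VW}. Identify each
$(B_R)_j$ with $W=W(R)$, using the Verschiebung $V$ for $j>0$. The
$W$-algebra $B_R$ is generated by $t$ and $(B_R)_1$. For
$x\in(B_R)_1$ and $y\in(B_R)_j$, the products are
\[
\begin{array}{c|ccc}
 & j<0 & j=0 & j>0\\ \hline
x\cdot y & V(xF(y)) & xF(y) & xy
\end{array}
\qquad
\begin{array}{c|ccc}
 & j\le0 & j=1 & j>1\\ \hline
t\cdot y & y & V(y) & py
\end{array}
\]
where $F$ is the Frobenius. For $s\in\ZZ$ consider the ideal
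\[
W^{[s]}=\{(a_k)_{k\ge0}\in W : a_k\in p^{s-k}R\text{ for all }k<s\}.
\]
The universal polynomials for $F$ and for multiplication by $p$ have
no constant terms, and modulo $p$ they are $(a_0^p,a_1^p,\dots)$ and
$(0,a_0^p,a_1^p,\dots)$. Hence $F$ preserves $W^{[s]}$, while $p$ and
$V$ map it into $W^{[s+1]}$. So multiplication by $t$ or by $x$
either raises $|j|$ by one and preserves $W^{[s]}$, or lowers $|j|$
by one and maps $W^{[s]}$ into $W^{[s+1]}$. It follows that
\[
(I^{(n)}_R)_j=(I_R)_j\cap W^{[s]},\qquad s=\lceil(n-|j|)/2\rceil,
\]
defines graded ideals with $I_R^{(1)}=I_R$ and
$I_RI_R^{(n)}\subseteq I_R^{(n+1)}$.

In each degree these ideals define the $V$-adic topology, which is
complete and separated. The subgroups $V^kW$ induce on $\gr^n_j(R)$ a
finite filtration with quotients of the form $p^iR/p^{i+1}R$. These
quotients commute with flat base change, so their $\check H^1$
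vanishes by faithfully flat descent. This proves (d). If $p\kappa=0$,
the same argument applies with $W_N(R)$ in place of $W(R)$.
\end{example}

\end{document}
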